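\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Nt}{\mathcal N_\vartheta}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}

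\begin{document}

\title{Bohr chaoticity, independence sets and the Bernoulli threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Lin and Tian proved that a system with a semi-horseshoe is Bohr chaotic, and that the points correlated with any non-trivial weight form a set of positive entropy. A semi-horseshoe gives independence of $m$ disjoint closed sets along an arithmetic progression. We replace the progression by any ergodic random set of times that is not stochastically dominated by the Bernoulli set of density $1/m$, and we obtain the optimal entropy bound for semi-horseshoes. In particular, Bohr chaoticity follows from independence along a syndetic set, a zero-entropy set of positive density, or any set of density at least $1/m$. The constant $1/m$ is the exact threshold. We also show that Bohr chaoticity does not pass from $f^2$ to $f$, and that a Bohr chaotic system can have a correlated set of zero entropy.
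\end{abstract}

\keywords{Bohr chaoticity, semi-horseshoe, independence set, stochastic domination, topological entropy}
\subjclass[2020]{37B40; 37B10; 37A05}
\maketitle

\section{Introduction}

A dynamical system $(X,f)$ consists of a compact metric space $X$ and a continuous map $f:X\to X$. We write $\N=\{0,1,\dots\}$ and $[m]=\{1,\dots,m\}$, and every shift map is denoted by $\sigma$. Measures are Borel probability measures, and $\htop(f,Z)$ is Bowen's topological entropy of a set $Z\subset X$.

A bounded real sequence $\vartheta=(\vartheta_n)_{n\ge0}$ is a \emph{non-trivial weight} if the averages $\frac1N\sum_{n<N}|\vartheta_n|$ do not tend to zero. Its \emph{correlated set} $\Nt(f,X)$ consists of the points $x$ such that
\[
\limsup_{N\to\infty}\frac1N\Big|\sum_{n=0}^{N-1}\vartheta_n\varphi(f^nx)\Big|>0
\]
for some $\varphi\in C(X)$. The system is \emph{Bohr chaotic} if this set is non-empty for every non-trivial weight.

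The notion is due to Fan, Fan, Ryzhikov and Shen \cite{FFRS}. They showed that systems with a horseshoe are Bohr chaotic and that uniquely ergodic systems are not. Other sufficient conditions come from specification \cite{Tal}, algebraic structure \cite{FSV} and shadowing \cite{Kaw}. The work closest to ours is that of Hou, Lin and Tian \cite{HLT}. A \emph{semi-horseshoe of order $k$ with $m\ge2$ symbols} is a subsystem of $(X,f^k)$ that factors onto $([m]^\N,\sigma)$. By \cite[Theorems A and 8.1]{HLT}, a semi-horseshoe forces every correlated set to have positive entropy. The lower bound obtained there is $\frac1{k'}\log2$, where $k'$ is a multiple of $k$ that depends on the system.

\subsection{Independence sets imply Bohr chaoticity}
Let $\mathbf A=(A_1,\dots,A_m)$, $m\ge2$, be pairwise disjoint closed subsets of $X$, and let $k\ge1$. A set $I\subset\N$ is an \emph{independence set} for $(\mathbf A,f^k)$ if
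\[
\bigcap_{n\in I}f^{-kn}A_{y_n}\neq\emptyset\quad\text{for every }y\in[m]^I.
\]
A semi-horseshoe gives $I=\N$. At the other extreme, positive entropy is equivalent to the existence of a pair with an independence set of positive density \cite{HY,KL}, and this does not imply Bohr chaoticity. We ask which independence sets do imply it.

An \emph{independence measure} for $(\mathbf A,f^k)$ is an ergodic measure $\nu$ on $\{0,1\}^\Z$ such that $\{n\ge0:z_n=1\}$ is an independence set for $\nu$-a.e.\ $z$. Its density is $d(\nu)=\nu\{z_0=1\}$. Let $\beta_p$ be the Bernoulli measure of density $p$. We say that $\nu$ is \emph{dominated} by $\beta_p$ if there is a coupling of $z\sim\nu$ and $z'\sim\beta_p$ with $z_n\le z'_n$ for all $n$.

\begin{maintheorem}\label{thmA}
Suppose that $(\mathbf A,f^k)$ has an independence measure $\nu$ that is not dominated by $\beta_{1/m}$. Then for every non-trivial weight $\vartheta$,
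\[
\htop(f,\Nt(f,X))\ge\frac{d(\nu)}{k}\log m>0.
\]
In particular, $(X,f)$ is Bohr chaotic.
\end{maintheorem}

The hypothesis is easy to check, and it determines the exact density threshold, including the endpoint. Let $d^*(I)$ be the upper Banach density of $I$.

\begin{maintheorem}\label{thmB}
Let $I$ be an independence set for $(\mathbf A,f^k)$ satisfying one of the following conditions:
\begin{enumerate}[(1)]
\item $d^*(I)\ge1/m$;
\item $I$ is syndetic;
\item the orbit closure of $1_I$ has topological entropy less than $d^*(I)\log m$.
\end{enumerate}
Then $\htop(f,\Nt(f,X))\ge\frac{d^*(I)}k\log m>0$ for every non-trivial weight $\vartheta$.

On the other hand, for every $m\ge2$ and $c<1/m$ there is a system $(X,f)$ that is not Bohr chaotic and in which some $m$ pairwise disjoint closed sets have an independence set for $f$ of density greater than $c$.
\end{maintheorem}

Downarowicz and Serafin \cite{DS} point out that a $\pm1$ sequence can be copied along an independence set. This yields a correlation when the density exceeds $1/2$. In Theorem \ref{thmB} the controlled times may have arbitrarily small density, and nothing is assumed about the orbit at the other times. The theorem also applies to minimal systems, such as Toeplitz flows of Williams \cite{Wil} whose aperiodic positions are filled freely. Minimal systems have no semi-horseshoes.

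For semi-horseshoes we obtain the optimal bound. For genuine horseshoes on two symbols it appears in \cite[Theorem 8.2]{HLT}.

\begin{maincorollary}\label{corA}
If $(X,f)$ has a semi-horseshoe of order $k$ with $m$ symbols, then $\htop(f,\Nt(f,X))\ge\frac1k\log m$ for every non-trivial weight $\vartheta$. The bound is attained for all $k$ and $m$.
\end{maincorollary}

The next statement was proved in \cite{HLT} for transitive maps of the interval and the circle.

\begin{maincorollary}\label{corB}
If $f$ is a continuous self-map of a finite graph $X$ with positive entropy, then $\htop(f,\Nt(f,X))=\htop(f,X)$ for every non-trivial weight $\vartheta$.
\end{maincorollary}

\subsection{Bohr chaotic iterates do not suffice}
The most natural further strengthening would replace the semi-horseshoe by an arbitrary Bohr chaotic subsystem of an iterate. This gives Bohr chaoticity when the subsystem has disjoint steps \cite[Theorem 3.3]{FFRS}. In general, both conclusions of Theorem \ref{thmA} fail under this hypothesis.

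\begin{maintheorem}\label{thmC}
\leavevmode
\begin{enumerate}[(1)]
\item There is a system $(X,f)$ such that $(X,f^2)$ is Bohr chaotic and $(X,f)$ is not.
\item There are a Bohr chaotic system $(X,f)$ and a non-trivial weight $\vartheta$ such that $\htop(f,\Nt(f,X))=0$.
\end{enumerate}
\end{maintheorem}

Thus the hypothesis of Theorem \ref{thmA} is not necessary, and we do not obtain a characterization of Bohr chaoticity.

We now describe the proof of Theorem \ref{thmA}. A random list-decodable code (compare \cite{Eli}) lets us transmit letters from an exponentially large alphabet, while each point of $X$ receives only boundedly many letters. We let part of each letter describe the weight. If the weight is uncorrelated with the orbit, the orbit must also be consistent with conflicting descriptions. Merging these letters improves the transmission by a fixed factor, and repeating the argument gives a contradiction.

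The merging step requires that the rest of the message can be recovered from the orbit. For this we use a maximality argument, which is a version for measures of the pruning argument in \cite[Section 3]{HLT}. A torsion-free group replaces the divisibility condition used there. The passage from correlations to joinings is standard; see, for example, \cite[Section 2]{Tal}.

\textbf{Organization of this paper.}
Section \ref{s2} contains preliminaries and Section \ref{s3} the key lemmas. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. The corollaries are derived in Section \ref{s7}.

\section{Preliminaries}\label{s2}

\subsection{Bowen entropy and the natural extension}
Let $B_n(x,\varepsilon)$ be the Bowen ball of length $n$ and radius $\varepsilon$. Following \cite{Bow}, $\htop(f,Z)$ is the infimum of the numbers $t>0$ with the following property: for all $\varepsilon,\eta>0$ and $n_0\in\N$, the set $Z$ has a countable cover by balls $B_{n_i}(x_i,\varepsilon)$ with $n_i\ge n_0$ and $\sum_ie^{-tn_i}<\eta$. The entropy of a countable union is the supremum of the entropies.

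Let $\hat X=\{x\in X^\Z:f(x_n)=x_{n+1}\text{ for all }n\}$. The shift is a homeomorphism of $\hat X$. The functions $x\mapsto\varphi(x_j)$, with $\varphi\in C(X)$ and $j\in\Z$, are dense in $C(\hat X)$.

\subsection{Eigenvalues}
Let $\xi$ be an invariant measure, not necessarily ergodic, for a homeomorphism $T$ of a compact metric space. Let $\Sp(\xi)$ be the countable set of $t\in\R$ for which $e^{2\pi it}$ is an eigenvalue on $L^2(\xi)$. We use three standard facts.
\begin{enumerate}
\item[(E1)] We have $t\notin\Sp(\xi)$ if and only if $\frac1N\sum_{n<N}e^{-2\pi int}F\circ T^n\to0$ $\xi$-a.e.\ for all $F$ in a countable dense set of continuous functions. In particular, $\Sp(\xi')\subset\Sp(\xi)$ if $\xi'$ is invariant and $\xi'\ll\xi$.
\item[(E2)] $\Sp(\xi_1\times\xi_2)=\Sp(\xi_1)+\Sp(\xi_2)$.
\item[(E3)] Consider an ergodic rotation of a compact metric abelian group $V$ with Haar measure $m_V$. If $\Sp(m_V)\cap\Sp(\xi)=\Z$, then $m_V\times\xi$ is the only invariant measure on the product with second marginal $\xi$.
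\end{enumerate}
For (E3), the first marginal is $m_V$ by unique ergodicity. The conditional expectation of a non-trivial character onto the second coordinate is an eigenfunction or zero, so it is zero.

\subsection{The solenoid}
Let $G$ be the dual of the discrete group $\Q$, with Haar measure $m_G$ and characters $\chi_q:G\to\R/\Z$, $q\in\Q$. The group $G$ is compact and metrizable. It is torsion-free because $\Q$ is divisible. The kernels of $\chi_{1/n!}$ decrease to $\{0\}$.

For $\alpha\in\R$, define $\tau_\alpha\in G$ by $\chi_q(\tau_\alpha)=q\alpha\bmod1$. If $1,\alpha,\alpha'$ are linearly independent over $\Q$, then the rotations by $\tau_\alpha$ on $G$ and by $(\tau_\alpha,\tau_{\alpha'})$ on $G^2$ are ergodic. Their sets $\Sp$ are $\Z+\Q\alpha$ and $\Z+\Q\alpha+\Q\alpha'$.

\section{Key Lemmas}\label{s3}

\subsection{Codes with bounded lists}
\begin{lemma}\label{code}
Let $\nu$ be ergodic and not dominated by $\beta_{1/m}$. There are $\gamma>0$ and $r\in\N$ with the following property. For all large $N$ and $M=\lfloor e^{\gamma N}\rfloor$, there are a set $U\subset\{0,1\}^N$, words $c^1,\dots,c^M\in[m]^N$ and closed sets $B_1,\dots,B_M\subset X$ such that
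\begin{enumerate}[(1)]
\item $\nu\{z:z|_{[0,N)}\in U\}\ge1/2$;
\item if $w\in U$ and $f^{ki}x\in A_{c^j_i}$ whenever $w_i=1$, then $x\in B_j$;
\item every point of $X$ lies in at most $r$ of the sets $B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, domination already fails on some finite window. Strassen's theorem \cite{Str} gives an increasing function $F:\{0,1\}^\ell\to\{0,1\}$ and a number $t$ with $\int F\,d\nu>t>\int F\,d\beta_{1/m}$. The set
\[
U=\Big\{w\in\{0,1\}^N:\sum_{i=0}^{N-\ell}F(w_i,\dots,w_{i+\ell-1})\ge tN\Big\}
\]
is increasing, and (1) holds for large $N$ by the ergodic theorem. Hoeffding's inequality, applied to each residue class modulo $\ell$, gives $\gamma>0$ with $\beta_{1/m}(U)\le e^{-2\gamma N}$ for large $N$.

Say that $c\in[m]^N$ \emph{matches} $v\in\{0,\dots,m\}^N$ if $(1_{\{c_i=v_i\}})_i\in U$. Since $U$ is increasing, a uniformly random $c$ matches a given $v$ with probability at most $e^{-2\gamma N}$. Choose $c^1,\dots,c^M$ independently and uniformly, and take $r>\gamma^{-1}\log(m+1)$. The probability that some $v$ is matched by $r$ of them is at most
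\[
(m+1)^NM^re^{-2\gamma Nr}<1.
\]
Fix words for which this does not happen. For $x\in X$, put $v_i(x)=a$ if $f^{ki}x\in A_a$, and $v_i(x)=0$ if there is no such $a$. Let $B_j=\{x:c^j\text{ matches }v(x)\}$. Then (3) holds, and
\[
B_j=\bigcup_{w\in U}\ \bigcap_{i:w_i=1}f^{-ki}A_{c^j_i}.
\]
So $B_j$ is closed and (2) holds.
\end{proof}

\subsection{Markers on the solenoid}
Let $\cA$ be a finite set. A Borel map $u:G\to\cA$ is \emph{rich} if
\begin{equation}\label{rich}
m_G\{g:u(g+s_i)=a_i\text{ for }1\le i\le r\}>0
\end{equation}
for all $r$, all distinct $s_1,\dots,s_r\in G$ and all $a_1,\dots,a_r\in\cA$.

\begin{lemma}\label{marker}
Rich maps are dense for the metric $m_G\{u\ne v\}$.
\end{lemma}

\begin{proof}
Fix $r$, letters $a_1,\dots,a_r$ and rationals $q,\eta>0$. Let $\mathcal K$ be the compact set of tuples $(s_i)$ for which the points $\chi_q(s_i)$ are at mutual distance at least $\eta$. Every tuple of distinct points lies in such a set. By Baire's theorem, it suffices to show that the maps satisfying \eqref{rich} on $\mathcal K$ form an open dense set. It is open because the left side of \eqref{rich} is jointly continuous in $u$ and $(s_i)$.

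Let $0<\varepsilon<1$ and take an integer $Q>2/\eta$. Label the elements of $\Z/Q\Z$ independently: each receives each label $i\in[r]$ with probability $\varepsilon/r$, and otherwise receives none. A tuple $(n_1,\dots,n_r)$ of distinct elements has at least $Q/r^2$ pairwise disjoint translates. Hence, except with probability at most
\[
Q^r\big(1-(\varepsilon/r)^r\big)^{Q/r^2},
\]
every such tuple has a translate $(j+n_i)_i$ labelled $1,\dots,r$ in order. With probability at least $1/2$, at most $2\varepsilon Q$ elements are labelled. For large $Q$, fix a labelling with both properties.

Given $u$, redefine it to be $a_i$ on $\chi_q^{-1}\big((j/Q,(j+1)/Q)\big)$ whenever $j$ has label $i$. This changes $u$ on a set of measure at most $2\varepsilon$. For $(s_i)\in\mathcal K$, choose $t\in\R/\Z$ such that each $t+\chi_q(s_i)$ lies in an open interval $(n_i/Q,(n_i+1)/Q)$. The $n_i$ are distinct, so we can choose $j$ as above. Every $g$ with $\chi_q(g)$ close to $t+j/Q$ then belongs to the set in \eqref{rich}.
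\end{proof}

\subsection{Random points avoid sets of small entropy}
An \emph{anchor law of density $d_0$} is an ergodic measure $\rho$ on $\{0,\dots,m\}^\Z$ such that $\rho\{\zeta_0\ne0\}=d_0$ and, given the set $\{n:\zeta_n\ne0\}$, the non-zero symbols are independent and uniform in $[m]$. We consider random pairs $(x,\zeta)$, with $x\in\hat X$, such that almost surely
\begin{equation}\label{anchor}
x_n\in A_{\zeta_n}\quad\text{whenever }\zeta_n\ne0.
\end{equation}

\begin{lemma}\label{avoid}
Suppose that $\zeta\sim\rho$ and \eqref{anchor} holds. If $\htop(f,Z)<d_0\log m$, then almost surely $x_j\notin Z$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
After shifting, it suffices to treat $j=0$. Choose $t$ with $\htop(f,Z)<t<d_0\log m$, and $\varepsilon$ such that no $\varepsilon$-ball meets two of the sets $A_a$. Condition on $J=\{n:\zeta_n\ne0\}$, which almost surely has density $d_0$. The event that $x_0$ lies in a given ball $B_n(x',\varepsilon)$ determines $\zeta$ on $J\cap[0,n)$. Its conditional probability is therefore at most $m^{-|J\cap[0,n)|}$, which is at most $e^{-tn}$ for $n\ge n_0(J)$. Now sum over the covers in the definition of $\htop(f,Z)$.
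\end{proof}

\subsection{Channels}
Fix an anchor law $\rho$. Let $\Omega=\{0,1\}^\Z\times\{0,\dots,m\}^\Z$, with points $\omega=(\iota,\zeta)$. The sequence $\iota$ will record the times at which a letter is transmitted. For $\delta>0$, a \emph{$\delta$-law} is an invariant measure on $\Omega$ under which $\zeta\sim\rho$ and $\iota$ almost surely has density at least $\delta$.

Let $\psi=(\psi_a)_{a\in\cA}$ be a finite family of bounded, non-negative, upper semicontinuous functions on $X$. Put $\|\psi\|=\sup\sum_a\psi_a$.

\begin{definition}
A measure $\mu$ on $\hat X$ \emph{carries} $y\in\cA^\Z$ \emph{for} $(\psi,\xi)$ if some coupling of $x\sim\mu$ and $(\iota,\zeta)\sim\xi$ satisfies \eqref{anchor} and, almost surely,
\begin{equation}\label{carry}
\mathbb P(\iota_n=1\mid x)\le\psi_{y_n}(x_n)\quad\text{for all }n\in\Z.
\end{equation}
The family $\psi$ is a \emph{$\delta$-channel} if there is a $\delta$-law $\xi$ such that every $y\in\cA^\Z$ is carried for $(\psi,\xi)$ by some measure.
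\end{definition}

The measure $\mu$ may depend on $y$ and need not be invariant. The law $\xi$ must not depend on $y$.

\begin{lemma}\label{closed}
Let $\xi$ be a $\delta$-law.
\begin{enumerate}[(1)]
\item The measures on $\hat X\times\Omega$ with second marginal $\xi$ that satisfy \eqref{anchor} form a compact set. For each $n$ and $a$, the condition $\mathbb P(\iota_n=1\mid x)\le\psi_a(x_n)$ defines a closed subset.
\item If $\mu$ carries $y$ for $(\psi,\xi)$, then $\int\psi_{y_0}(x_0)\,d\mu\ge\delta$. In particular, a $\delta$-channel satisfies $\|\psi\|\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{anchor} defines a closed subset of $\hat X\times\Omega$. The inequality in (1) says that $\mathbb E[F(x)\iota_n]\le\mathbb E[F(x)\psi_a(x_n)]$ for all continuous $F\ge0$. As functions of the measure, the left side is continuous and the right side is upper semicontinuous. For (2), integrate \eqref{carry}.
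\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{s4}

\subsection{An alphabet describing the weight}
Fix a non-trivial weight with $|\vartheta_n|\le1$, and put $\vartheta_n=0$ for $n<0$. Choose $T_j\to\infty$ such that $\frac1{T_j}\sum_{n<T_j}\delta_{\sigma^n\vartheta}$ converges to a measure $\kappa_0$ on $[-1,1]^\Z$ with $\int|\theta_0|\,d\kappa_0>0$.

The function $\|\theta\|=\sup_n|\theta_n|$ is invariant. By stationarity, $\max_{0\le i<R}|\theta_i|$ increases to $\|\theta\|$ almost surely as $R\to\infty$. Choose $R$ such that
\begin{equation}\label{R}
\int_{\{\max_{0\le i<R}|\theta_i|<\|\theta\|/2\}}\|\theta\|\,d\kappa_0<\frac1{200}\int\|\theta\|\,d\kappa_0.
\end{equation}
Let $\cB=\{0,\dots,R-1\}\times\{\pm1\}$. For each $n$ choose $b^\vartheta_n=(i,e)\in\cB$ with $e\vartheta_{n+i}=\max_{0\le i'<R}|\vartheta_{n+i'}|$. After passing to a subsequence of $(T_j)$, the empirical measures of $(\vartheta,b^\vartheta)$ converge to an invariant measure $\kappa$. The following condition is closed, so it holds for $\kappa$-a.e.\ $(\theta,b)$:
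\begin{equation}\label{bmax}
b_0=(i,e)\quad\Longrightarrow\quad e\theta_i=\max_{0\le i'<R}|\theta_{i'}|.
\end{equation}
The alphabet $\cB$ and the measure $\kappa$ depend only on the weight.

\subsection{Improving a channel}
\begin{proposition}\label{improve}
Let $\rho$ be an anchor law of density $d_0$, and suppose that $\htop(f,\Nt(f,X))<d_0\log m$. Let $\psi$ be a $\delta$-channel over $\cA\times\cB$ with $\|\psi\|<\delta|\cA|$, and put $\bar\psi_a=\sum_{c\in\cB}\psi_{a,c}$. Then $\frac34\bar\psi$ is a $\frac9{10}\delta$-channel over $\cA$.
\end{proposition}

\begin{proof}
Let $\xi$ be a $\delta$-law for the channel $\psi$, and let $\Gamma\subset\R$ be the $\Q$-linear span of $\Sp(\xi)\cup\Sp(\kappa)$. Since $\Gamma$ is countable, we can choose $\alpha,\alpha'$ linearly independent over $\Q$ modulo $\Gamma$. Put $\tau=\tau_\alpha$, $\tau'=\tau_{\alpha'}$ and $\Delta=\Gamma+\Q\alpha+\Q\alpha'$.

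Let $\Xi$ be the set of $\delta$-laws $\xi'$ with $\Sp(\xi')\cap\Delta\subset\Gamma$. It contains $\xi$. An invariant measure belongs to $\Xi$ exactly when it gives full mass to one fixed Borel set: the set where $\zeta$ is generic for $\rho$, $\iota$ has density at least $\delta$, and the averages in (E1) tend to zero for all $t\in\Delta\setminus\Gamma$. Hence, whenever a member of $\Xi$ is an integral of invariant measures, almost all of them belong to $\Xi$.

By Lemma \ref{marker}, choose rich maps
\[
u:G\to\cA,\qquad u':G\to\cB\cup\{\diamond\},\qquad\text{with }m_G\{u'\ne\diamond\}<\tfrac1{200}.
\]
Write $u_g=(u(g+n\tau))_{n\in\Z}$. Call a finite set $S\subset G$ containing $0$ \emph{admissible} if there are laws $\xi_*\in\Xi$ and $\xi_s\in\Xi$, $s\in S$, with the following property. For a.e.\ $g$ and every $v\in\cB^\Z$, a single measure on $\hat X$
\begin{itemize}
\item carries $(u_g,v)$ for $(\psi,\xi_*)$, and
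\item carries $u_{g+s}$ for $(\bar\psi,\xi_s)$, for every $s\in S$.
\end{itemize}
The set $\{0\}$ is admissible, with $\xi_*=\xi_0=\xi$.

\medskip
\textbf{Claim 1.} Every admissible set has fewer than $|\cA|$ elements.

\begin{proof}[Proof of Claim 1]
Otherwise choose distinct $s_a\in S$, $a\in\cA$. On a set of $g$ of positive measure, $u(g+s_a)=a$ for all $a$. Admissibility and Lemma \ref{closed}(2) give a measure $\mu$ with $\int\bar\psi_a(x_0)\,d\mu\ge\delta$ for every $a$. Summing gives $\|\psi\|\ge\delta|\cA|$, a contradiction.
\end{proof}

Fix an admissible set $S$ of maximal cardinality, together with its laws. Let $g,g'$ be independent with law $m_G$, and put
\[
v_n=\begin{cases}b^\vartheta_n&\text{if }u'(g'+n\tau')=\diamond,\\ u'(g'+n\tau')&\text{otherwise.}\end{cases}
\]
Apply admissibility to $g$ and $v$. By Lemma \ref{closed}(1), the relation between the sequences $((u_{g+s})_s,v)$ and the required tuples of couplings is compact. So the couplings can be selected as Borel functions of $(g,g')$. Glue them independently over their common first marginal. This produces random variables $x$, $\omega^*$ and $\omega^s$, $s\in S$.

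Let $\lambda_0$ be the law of $\big(x,g,g',\theta,b,\omega^*,(\omega^s)_s\big)$, where $(\theta,b)=(\vartheta,b^\vartheta)$ is constant. Let $T$ rotate $(g,g')$ by $(\tau,\tau')$ and shift all other coordinates. Let $\lambda$ be a limit point of $\frac1{T_j}\sum_{n<T_j}T^n_*\lambda_0$; it is $T$-invariant. Denote by $\mathscr F$ the $\sigma$-algebra generated by $(x,g,g',\theta,b)$. Put $c=b_0$ if $u'(g')=\diamond$, and $c=u'(g')$ otherwise.

\medskip
\textbf{Claim 2.} The measure $\lambda$ has the following properties.
\begin{enumerate}[(a)]
\item The variables $g$, $g'$, $(\theta,b)$, $\omega^*$ are independent, with laws $m_G$, $m_G$, $\kappa$, $\xi_*$. Each $\omega^s$ has law $\xi_s$.
\item Condition \eqref{anchor} holds for $\zeta^*$ and for each $\zeta^s$, and
\[
\lambda(\iota^*_0=1\mid\mathscr F)\le\psi_{u(g),c}(x_0),\qquad
\lambda(\iota^s_0=1\mid\mathscr F)\le\bar\psi_{u(g+s)}(x_0).
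\]
\item $\mathbb E_\lambda[\theta_i\mid x]=0$ for every $i\in\Z$.
\end{enumerate}

\begin{proof}[Proof of Claim 2]
Under $T_*^n\lambda_0$, the four variables in (a) have joint law $m_G\times m_G\times\delta_{\sigma^n(\vartheta,b^\vartheta)}\times\xi_*$, and $\omega^s$ has law $\xi_s$. This gives (a).

Statement (b) holds for each $T_*^n\lambda_0$. Test the inequalities against continuous non-negative functions of $(x,g,g',\theta,b)$, and pass to the limit as in Lemma \ref{closed}. The discontinuities of $u$ and $u'$ are harmless. Indeed, $(g,g')$ has the same law under all these measures, so indicator functions of $(g,g')$ can be approximated by continuous non-negative functions with uniformly small error.

By Lemma \ref{avoid}, $\lambda_0$-almost surely no coordinate $x_l$ lies in $\Nt(f,X)$. Dominated convergence gives, for $\varphi\in C(X)$ and $l\in\Z$,
\[
\int\theta_0\varphi(x_l)\,d\lambda=\lim_j\int\frac1{T_j}\sum_{n<T_j}\vartheta_n\varphi(f^nx_l)\,d\lambda_0=0.
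\]
This proves (c) for $i=0$, and invariance gives all $i$.
\end{proof}

\textbf{Claim 3.} Under $\lambda$, the variable $g$ is a measurable function of $x$.

\begin{proof}[Proof of Claim 3]
Form the relatively independent self-joining of $\lambda$ over $x$, and mark the second copy with tildes. The difference $t=\tilde g-g$ is an invariant function, so the conditional measures $\lambda^t$ given $t$ are invariant. We must show that $t=0$ almost surely.

The two copies are conditionally independent given $x$. So the inequalities in (b) for either copy remain true if we condition on the other copy as well. Take expectations given $(x,g,g',t)$. For almost every $t$ and all $s\in S$, we obtain
\begin{align*}
\lambda^t(\iota^s_0=1\mid x,g,g')&\le\bar\psi_{u(g+s)}(x_0),\\
\lambda^t(\tilde\iota^s_0=1\mid x,g,g')&\le\bar\psi_{u(g+s+t)}(x_0),\\
\lambda^t(\iota^*_0=1\mid x,g,g')&\le\psi_{u(g),u'(g')}(x_0)\quad\text{on }\{u'(g')\ne\diamond\}.
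\end{align*}
By invariance, the corresponding inequalities hold at all times. For almost every $t$, moreover, \eqref{anchor} persists, and the laws $\xi^t_*$, $\xi^t_s$, $\tilde\xi^t_s$ of $\omega^*$, $\omega^s$, $\tilde\omega^s$ under $\lambda^t$ belong to $\Xi$. Fix such a $t$. By (E3), under $\lambda^t$ the pair $(g,g')$ has Haar law and is independent of each of these variables.

Disintegrate $\lambda^t$ over $(g,g')$. For a.e.\ $(g,g')$, the conditional law of $x$ carries $u_{g+s}$ for $(\bar\psi,\xi^t_s)$ and $u_{g+s+t}$ for $(\bar\psi,\tilde\xi^t_s)$, for all $s\in S$. Its coupling with $\xi^t_*$ satisfies \eqref{anchor}. This coupling also satisfies the inequality in \eqref{carry}, with letter $(u(g+n\tau),u'(g'+n\tau'))$, at every time $n$ for which $u'(g'+n\tau')\ne\diamond$.

For a.e.\ $g$, this holds for a.e.\ $g'$. Given $v\in\cB^\Z$ and $\ell\in\N$, richness of $u'$ provides such a $g'$ with $u'(g'+n\tau')=v_n$ for $|n|\le\ell$. Let $\ell\to\infty$ and take a limit point of the couplings, using Lemma \ref{closed}(1). This shows that $S\cup(S+t)$ is admissible. By maximality, $S+t=S$. Summing the elements of both sides gives $|S|t=0$. Since $G$ is torsion-free, $t=0$.
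\end{proof}

We now construct the new channel. Let $\lambda'$ be the invariant probability measure proportional to $\|\theta\|\,\lambda$. The independence in (a), statement (b) and Claim 3 remain true for $\lambda'$, and (c) becomes
\begin{equation}\label{meanzero}
\mathbb E_{\lambda'}\big[\theta_i/\|\theta\|\bigm|x\big]=0.
\end{equation}
By \eqref{R} and the choice of $u'$, the event
\[
E=\Big\{u'(g')=\diamond,\ \max_{0\le i<R}|\theta_i|\ge\|\theta\|/2\Big\}
\]
satisfies $\lambda'(E^c)<1/100$.

For $(i,e)\in\cB$, let $p=\lambda'(E\cap\{b_0=(i,e)\}\mid x)$. By \eqref{bmax}, the function $e\theta_i/\|\theta\|$ is at least $1/2$ on this event, and it is at least $-1$ elsewhere. So \eqref{meanzero} gives $0\ge p/2-(1-p)$, that is, $p\le2/3$. Put $\iota'_n=\iota^*_n\cdot(1_E\circ T^n)$. Since $g$ is a function of $x$, statement (b) yields
\begin{equation}\label{gain}
\lambda'(\iota'_0=1\mid x)\le\mathbb E_{\lambda'}\big[1_E\,\psi_{u(g),b_0}(x_0)\bigm|x\big]\le\tfrac23\bar\psi_{u(g)}(x_0).
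\end{equation}

It remains to obtain an almost sure bound on the density of $\iota'$. Let $D\ge\delta$ and $D'$ be the densities of $\iota^*$ and $\iota'$. Since $\omega^*$ is independent of $(g',\theta)$, we have $\mathbb E_{\lambda'}[D-D'\mid\omega^*]=D\lambda'(E^c)$. By Markov's inequality, the invariant event $H=\{D'\ge\frac9{10}D\}$ has measure greater than $9/10$. Hence the invariant event $H'=\{\lambda'(H\mid x)\ge8/9\}$ has positive measure. Let $\lambda''$ be $\lambda'$ conditioned on $H\cap H'$. By \eqref{gain},
\[
\lambda''(\iota'_0=1\mid x,g)=\lambda''(\iota'_0=1\mid x)\le\tfrac34\bar\psi_{u(g)}(x_0).
\]
Under $\lambda''$, the law of $\zeta^*$ is invariant and absolutely continuous with respect to the ergodic measure $\rho$, so it equals $\rho$. Thus the law $\xi'$ of $(\iota',\zeta^*)$ is a $\frac9{10}\delta$-law.

The law $\eta$ of $(\omega^*,g',\theta,b)$ under $\lambda''$ is invariant and absolutely continuous with respect to $\xi_*\times m_G\times\kappa$. By (E1) and (E2),
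\[
\Sp(\eta)\subset\Sp(\xi_*)+\Q\alpha'+\Gamma.
\]
Suppose that $n+q\alpha=t_1+q'\alpha'+t_2$, with $n\in\Z$, $q,q'\in\Q$, $t_1\in\Sp(\xi_*)$ and $t_2\in\Gamma$. Then $t_1\in\Delta$, so $t_1\in\Gamma$, and hence $q=0$. By (E3), under $\lambda''$ the variable $g$ has Haar law and is independent of $(\iota',\zeta^*)$.

Disintegrating over $g$ and using invariance, we find that $u_g$ is carried for $(\frac34\bar\psi,\xi')$ by some measure, for a.e.\ $g$. These sequences are dense in $\cA^\Z$ because $u$ is rich. By Lemma \ref{closed}(1), every sequence is carried.
\end{proof}

\subsection{The proof of Theorem \ref{thmA}}
We have $d(\nu)>0$, since the point mass at the zero sequence is dominated. Suppose that the conclusion fails for $\vartheta$. Choose an integer $L\ge2$ with
\[
\htop(f,\Nt(f,X))<\frac{d(\nu)-1/L}{k}\log m,
\]
and apply Lemma \ref{code} with a large $N$.

We first construct a channel. Let $(z,p)$ be distributed by the product of $\nu$ and the uniform measure on $\Z/LN\Z$, with transformation $(z,p)\mapsto(\sigma z,p+1)$. Put
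\begin{align*}
P&=\{n:n+p\equiv0\bmod LN,\ z|_{[n,n+N)}\in U\},\\
J&=\{n:z_n=1,\ n+p\not\equiv0,\dots,N-1\bmod LN\}.
\end{align*}
Pass to an ergodic component in which $P$ has density at least $1/(2LN)$. The law of $z$ is still $\nu$, so $J$ has density at least $d(\nu)-1/L$.

Choose $l\in\{0,\dots,k-1\}$ uniformly and independently. Let $\iota$ be the indicator of $kP+l$. Let $\zeta$ have independent uniform symbols from $[m]$ on $kJ+l$ and vanish elsewhere. The law $\xi$ of $(\iota,\zeta)$ is invariant and ergodic, being a factor of the product of an ergodic tower of height $k$ with a Bernoulli shift. Its second marginal $\rho$ is an anchor law of density at least $(d(\nu)-1/L)/k$, and $\xi$ is a $\delta$-law with $\delta=1/(2kLN)$.

Let $y\in[M]^\Z$. Impose \eqref{anchor}, and for $n\in P$ and $j=y_{kn+l}$ require
\[
x_{k(n+i)+l}\in A_{c^j_i}\quad\text{whenever }0\le i<N\text{ and }z_{n+i}=1.
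\]
These requirements concern distinct times in $\{kn+l:z_n=1\}$. Almost surely every one-sided tail of $z$ is an independence set, so by compactness some $x\in\hat X$ satisfies all of them. By Lemma \ref{code}(2), this point satisfies $\iota_n\le1_{B_{y_n}}(x_n)$ for all $n$. The pairs $(x,\omega)$ satisfying these inequalities and \eqref{anchor} form a compact set whose projection has full $\xi$-measure, so $\xi$ lifts to it. Therefore $\psi=(1_{B_j})_{j\in[M]}$ is a $\delta$-channel, and
\[
\|\psi\|/\delta\le K:=2kLNr.
\]

Let $n_0$ be the least integer with $(5/6)^{n_0}K<1$. Since $\cB$ does not depend on $N$, the number $(K+1)|\cB|^{n_0}$ grows polynomially in $N$, whereas $M$ grows exponentially. For large $N$ we may therefore restrict $\psi$ to an alphabet $\cA_0\times\cB^{n_0}$ with $|\cA_0|=K+1$.

Each application of Proposition \ref{improve} removes one factor $\cB$ and multiplies $\|\psi\|/\delta$ by $\frac34\cdot\frac{10}9=\frac56$. The ratio stays at most $K$, so the hypothesis holds at every step. After $n_0$ steps the ratio is less than $1$, contrary to Lemma \ref{closed}(2). \qed

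\section{Proof of Theorem \ref{thmB}}\label{s5}

\subsection{The sufficient conditions}
The indicators of independence sets form a closed, shift-invariant subset of $\{0,1\}^\N$. It therefore contains the orbit closure $Z$ of $1_I$. There is an ergodic measure on $Z$ of density $d^*(I)$, and its natural extension $\nu$ is an independence measure. By Theorem \ref{thmA}, it suffices to rule out a coupling $z\le z'$ of $\nu$ with $\beta_{1/m}$. Suppose that one exists.

In case (1), comparing densities gives $d^*(I)=1/m$ and $z=z'$ almost surely. Then $Z$ is the full shift, so $d^*(I)=1$, a contradiction.

In case (2), some word $0^\ell$ does not occur in $Z$. But $\nu[0^\ell]\ge(1-1/m)^\ell>0$.

In case (3), every word $w$ with $j$ ones satisfies $\nu[w]\le m^{-j}$. Hence $h_\nu(\sigma)\ge d^*(I)\log m$, contrary to the variational principle.

\subsection{Sharpness of the threshold}
This part combines two classical results. Choose $0<\varepsilon<1/m$ with $c<1/m-\varepsilon$. Grillenberger \cite{Gri} constructed strictly ergodic subshifts on $m$ symbols with entropy arbitrarily close to $\log m$. Let $X$ be one with entropy greater than $\log m-2\varepsilon^2$. It is not Bohr chaotic, by \cite[Theorem 1.3]{FFRS}.

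The theorem of Karpovsky and Milman \cite{KM} states that if $W\subset[m]^n$ and
\[
|W|>\sum_{i<j}\binom ni(m-1)^{n-i},
\]
then $W$ projects onto $[m]^J$ for some set $J$ of $j$ coordinates. For $j=\lceil(1/m-\varepsilon)n\rceil$, Hoeffding's inequality bounds the sum by $m^ne^{-2\varepsilon^2n}$. This is less than the number of words of length $n$ in $X$.

So the cylinders $A_a=\{x\in X:x_0=a\}$ have, for every $n$, an independence set in $[0,n)$ of size at least $(1/m-\varepsilon)n$. A limit of the corresponding empirical measures is invariant, is concentrated on independence sets, and has density at least $1/m-\varepsilon$. The ergodic theorem gives an independence set of density at least $1/m-\varepsilon>c$. \qed

\section{Proof of Theorem \ref{thmC}}\label{s6}

Both examples restrict the words correlated with one weight, in the spirit of \cite{DS}. We produce points by sparse modifications at successive scales, as in \cite[Section 3]{Tal}. The notation of this section is independent of the previous ones.

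\subsection{The weight}
Let $\Sigma=\{-1,0,1\}^\N$, and let $\mathcal F_k$ be the finite set of functions $\Sigma\to\{\pm1\}$ that depend on the first $k$ coordinates. Fix $a\in\{\pm1\}^\N$ with $\frac1L\sum_{n<L}a_na_{n+p}\to0$ for all $p\ge1$; almost every sequence has this property.

For fixed $H$, the Gram matrix of the first $H$ translates of $L^{-1/2}(a_0,\dots,a_{L-1})$ tends to the identity as $L\to\infty$. Hence, for large $L$,
\begin{equation}\label{bessel}
\sum_{p=0}^{H-1}\Big|\frac1L\sum_{n<L}a_nc_{n+p}\Big|^2\le2\quad\text{for all }c\in\{\pm1\}^\N.
\end{equation}
Put $N_0=1$. For $k\ge1$ define successively
\[
C_k=4k^3|\mathcal F_k|,\quad\eta_k=\frac{2^{-k}}{8k^2},\quad H_k=\frac{6N_{k-1}C_k}{\eta_k},\quad\ell_k=H_k+k+3\sum_{j<k}N_j.
\]
Choose an odd integer $L_k\ge k\ell_k$ satisfying \eqref{bessel} with $H=H_k$, and put $N_k=2kL_k$.

Divide $J_k=[N_k,2N_k)$ into $2k$ \emph{blocks} of length $L_k$, grouped into $k$ consecutive \emph{pairs}. On the first block of each pair let $\vartheta$ read $a_0,\dots,a_{L_k-1}$, and on the second let it read the negative of this word. Let $\vartheta$ vanish outside $\bigcup_kJ_k$. This is a non-trivial weight. Define
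\[
D_k(x)=\max\Big\{\frac1{N_k}\Big|\sum_{n\in J}\vartheta_n\varphi(\sigma^nx)\Big|:\varphi\in\mathcal F_k,\ J\subset J_k\text{ an interval}\Big\}.
\]
This function depends only on the \emph{window} $[N_k,2N_k+k)$, and $D_k(0^\infty)\le1/k$. Since $N_{k-1}/N_k\to0$, a point with $D_k(x)\to0$ is not correlated with $\vartheta$.

\begin{lemma}\label{sparse}
For every $x\in\Sigma$, an interval of length $H_k$ contains at most $C_k$ positions $p$ with $D_k(\sigma^px)>4/k$.
\end{lemma}

\begin{proof}
The incomplete blocks of an interval $J$ contribute at most $1/k$. So for such a $p$, the sum over some full block has absolute value greater than $L_k/k$. For each of the $2k$ blocks and each $\varphi\in\mathcal F_k$, inequality \eqref{bessel} allows at most $2k^2$ such positions.
\end{proof}

\subsection{Erasing}
Put $P_k=[0,3N_{k-1})$ for part (1) of the theorem, and $P_k=[k,3N_{k-1})$ for part (2). For $t\ge1$, let $X_t$ be the subshift of all $x\in\Sigma$ such that, for all $p\ge0$ and $k\ge t$,
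\[
D_k(\sigma^px)>8/k\quad\Longrightarrow\quad x\text{ vanishes on }p+P_k.
\]
Let $X$ be the one-point compactification of the disjoint union of the $X_t$. The map $f$ is the shift on each $X_t$ and fixes the point at infinity. That point is not correlated with $\vartheta$, because $\vartheta$ has mean zero.

Fix $t$ and $x\in\Sigma$, and put $x^{t-1}=x$. At \emph{stage} $k\ge t$, obtain $x^k$ from $x^{k-1}$ by writing zeros on $p+P_k$ for every $p\ge0$ with $D_k(\sigma^px^{k-1})>4/k$. Let $x^\infty$ be the coordinatewise limit. By Lemma \ref{sparse}, stage $k$ changes at most $6N_{k-1}C_k=\eta_kH_k$ coordinates in an interval of length $H_k$. So it changes at most $2\eta_kM$ coordinates in an interval of length $M\ge H_k$. In particular,
\begin{equation}\label{cost}
\text{the stages with $H_k\le M$ change at most $2^{-t}M$ coordinates in $[0,M)$.}
\end{equation}

\begin{lemma}\label{erase}
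The point $x^\infty$ belongs to $X_t$.
\end{lemma}

\begin{proof}
Fix $p$ and $k\ge t$. Stage $k$ changes at most $4\eta_kN_k$ coordinates of the window $p+[N_k,2N_k+k)$. It therefore changes $D_k$ at position $p$ by at most $8k\eta_k\le1/k$.

Every interval erased at a later stage is at least as long as this window. So the union of these intervals meets the window in a prefix and a suffix. An interval $J\subset J_k$ then splits into at most two intervals on which $\varphi(\sigma^{n+p}x^\infty)=\varphi(0^\infty)$, one interval on which it equals $\varphi(\sigma^{n+p}x^k)$, and at most $2k$ other points. Hence
\[
D_k(\sigma^px^\infty)\le D_k(\sigma^px^k)+\frac2k+\frac{2k}{N_k}\le D_k(\sigma^px^{k-1})+\frac4k.
\]
If the left side exceeds $8/k$, then $p+P_k$ was erased at stage $k$.
\end{proof}

\subsection{Proof of part (1)}
Let $x\in X_t$. If $D_k(x)>8/k$ for infinitely many $k$, then $x=0^\infty$, contrary to $D_k(0^\infty)\le1/k$. So $D_k(x)\to0$. Thus $\Nt(f,X)$ is empty, and $(X,f)$ is not Bohr chaotic.

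Call $x\in\Sigma$ \emph{doubled} if it reads the same word on the two blocks of every pair. We claim that for such an $x$,
\begin{equation}\label{doubled}
|\{n<M:x_n^\infty\ne x_n\}|\le2^{-t}M\quad\text{for all }M.
\end{equation}
At coordinates $n\ge3N_j$, stage $j$ acts by a sliding block code of radius $3N_j$. Let $0\le p\le H_k$ and $\varphi\in\mathcal F_k$. For $n\in J_k$, the value $\varphi(\sigma^{n+p}x^{k-1})$ is then a fixed function of the word $x|_{[n-\ell_k,n+\ell_k]}$. The terms $n$ and $n+L_k$ of a pair cancel, except within distance $\ell_k$ of the ends of the blocks. A full pair contributes at most $4\ell_k$, and the incomplete pairs of an interval contribute at most $4L_k$. Therefore
\[
D_k(\sigma^px^{k-1})\le\frac{4k\ell_k+4L_k}{2kL_k}\le\frac4k.
\]
So the stages with $H_k>M$ do not change $[0,M)$, and \eqref{doubled} follows from \eqref{cost}.

Let $\varpi$ be a non-trivial weight with $|\varpi_n|\le1$. Since $L_k$ is odd, exactly one of $n$ and $n+L_k$ is even. Hence there is a doubled $x$ with $x_{2n}=\sgn\varpi_n$ for all $n$. By \eqref{doubled},
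\[
\frac1M\sum_{n<M}\varpi_nx^\infty_{2n}\ge\frac1M\sum_{n<M}|\varpi_n|-2^{1-t}.
\]
For large $t$ the upper limit is positive. The zeroth coordinate on $X_t$, extended by zero, is continuous on $X$. So $(X,f^2)$ is Bohr chaotic. \qed

\begin{remark}
This system $(X,f)$ is correlated with every weight $\varpi$ for which $\liminf\frac1M\sum_{n<M}|\varpi_n|>0$. Take $x_n=0$ on $\bigcup_kJ_k$ and $x_n=\sgn\varpi_n$ elsewhere, and use \eqref{doubled} with $M=N_k$. So Bohr chaoticity cannot be tested on generic points of ergodic measures, which answers a question in \cite[Section 2]{Tal}.
\end{remark}

\subsection{Proof of part (2)}
A point of $X_t$ correlated with $\vartheta$ vanishes on $[k,3N_{k-1})$ for infinitely many $k$. For each $k$, the points vanishing there lie in $3^k$ cylinders of length $3N_{k-1}$. Since $\sum_k3^ke^{-sN_{k-1}}<\infty$ for all $s>0$, the correlated points of $X_t$ form a set of zero entropy. Taking the union over $t$ gives $\htop(f,\Nt(f,X))=0$.

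Let $\varpi$ be a non-trivial weight with $|\varpi_n|\le1$. Choose $c>0$ and integers $1=M_0<M_1<\cdots$ such that the intervals $I_j=[3N_{M_{j-1}},M_j)$ satisfy $\sum_{n\in I_j}|\varpi_n|\ge cM_j$. Put $x_n=\sgn\varpi_n$ on $\bigcup_jI_j$, and $x_n=0$ elsewhere.

A stage $k\ge M_j$ does not change $[0,M_j)$, because $P_k$ begins at $k$. Suppose that $k<M_j<H_k$. For $p<M_j$, the window $p+[N_k,2N_k+k)$ lies in $[M_j,3N_{M_j})$, where $x$ and $x^{k-1}$ vanish. So this stage does not change $[0,M_j)$ either. By \eqref{cost},
\[
\frac1{M_j}\sum_{n<M_j}\varpi_nx_n^\infty\ge c-2^{-t}\quad\text{for all }j\ge1.
\]
Taking $t$ large shows that $(X,f)$ is Bohr chaotic. \qed

\section{Applications}\label{s7}

\subsection{Semi-horseshoes}
\begin{proof}[Proof of Corollary \ref{corA}]
Let $\pi:(\Lambda,f^k)\to([m]^\N,\sigma)$ be the factor map, and put $A_a=\pi^{-1}\{y:y_0=a\}$. Then $\N$ is an independence set for $(\mathbf A,f^k)$, and Theorem \ref{thmB} gives the bound. The tower of height $k$ over the full $m$-shift has entropy $\frac1k\log m$, so equality holds there.
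\end{proof}

Consequently, every correlated set has full entropy whenever $\htop(f,X)$ is the supremum of $\frac1k\log m$ over the semi-horseshoes of $(X,f)$. Under shadowing or modified almost specification, such semi-horseshoes are constructed in \cite[Theorems 5.1 and 6.1]{HLT}. The full-entropy results \cite[Theorems B and C]{HLT} therefore follow without the disjointness of iterates established there.

\subsection{Graph maps}
\begin{proof}[Proof of Corollary \ref{corB}]
Let $0<\eta<\htop(f,X)$. By Llibre and Misiurewicz \cite[Theorem B]{LM}, there are $k$ and $s$ with $\frac1k\log s>\eta$, an arc $J$, and $s$ subarcs with disjoint interiors, each mapped onto $J$ by $f^k$. Then $f^{kn}$ has $s^n$ such subarcs. Keeping every second one gives at least $s^n/2$ pairwise disjoint closed sets for which $\N$ is an independence set under $f^{kn}$. For $n\ge2$, Theorem \ref{thmB} gives
\[
\htop(f,\Nt(f,X))\ge\frac1{kn}\log\frac{s^n}2.
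\]
Let $n\to\infty$, and then let $\eta\to\htop(f,X)$.
\end{proof}

\end{document}
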